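\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{hyperref}
\usepackage{braket}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Eex}{\mathcal{E}_{\rm ex}}
\newcommand{\HE}{H_{\rm E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Extended local ergotropy in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended local ergotropy is the largest work that can be drawn from a system and its environment by driving the system alone. It involves an optimization over protocols of arbitrary duration, and its value has been known only in special models. Here we determine it for every finite-dimensional system coupled to an environment with discrete spectrum, bounded or not, and for every state of finite energy. The result is a sum over invariant sectors. Each term is an ordinary ergotropy, a Lie-algebraic version of it, or a limit of the latter. We then characterize the Hamiltonians for which local driving extracts the whole ergotropy of the compound. The only obstacles are a conserved observable of the environment and, if the system is a qubit, a particle-hole symmetry or a free-fermion coupling. In particular, full extraction is possible in the untruncated Jaynes-Cummings model at every nonzero coupling.
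\end{abstract}

\maketitle

What part of the work stored in a quantum device can be reached from one of its components?
If the whole device can be driven, the available work is the ergotropy \cite{ABN},
\begin{equation}
\mathcal{E}(\rho,H)=\tr(H\rho)-\sum_k r_kE_k\,,
\label{ergo}
\end{equation}
where the eigenvalues $r_k$ of the state are listed in decreasing order and the energies $E_k$ in increasing order.
Usually only a subsystem S is accessible, and it stays coupled to an environment E.
We then call \eqref{ergo}, evaluated on SE, the Global Ergotropy (GE).

The local ergotropy \cite{Salvia} allows one instantaneous unitary on S. It has been extended to parallel operations \cite{Parallel} and used to probe many-body phases \cite{DiBello,Formicola}.
Castellano, Farina, Giovannetti and Ac\'in \cite{ELE} allowed S to be driven for an arbitrary time while the coupling acts, and called the resulting quantity Extended Local Ergotropy (ELE).
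They showed that it equals GE for a Heisenberg chain and, at almost all couplings, for photon-number truncations of the Jaynes-Cummings (JC) model.
They gave no general expression for ELE and asked which Hamiltonians saturate GE.
They also left the untruncated JC model undecided, because a state close to the passive one can still have a large mean energy.

Control theory supplies part of the answer.
In finite dimension, the Lie algebras generated through a fully controlled subsystem were studied by Janzing \emph{et al.} \cite{Janzing} and classified, by means of Jordan algebras, by Kato, Owari and Maruyama \cite{KOM}.
In infinite dimension there are controllability results based on non-resonance conditions \cite{BCCS,Chambrion} and on recurrence \cite{Keyl,Giannakis}. These concern convergence of states, which does not imply convergence of the work.
Energy estimates in terms of the total variation of the control are found in Refs.~\cite{BCC1,BCC2}.

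In this work we treat all environments with discrete spectrum, with no assumption on resonances. We obtain (i) an exact formula for ELE, (ii) a necessary and sufficient condition for ELE to equal GE, and (iii) the conservation of ELE for unbounded Hamiltonians.
Proofs are given in the Supplemental material.\\

{\it Setting.---}
Let S have dimension $2\le d<\infty$, and let the separable space $\mathcal H_{\rm E}$ have dimension at least two.
The Hamiltonian is $H=H_{\rm S}+\HE+V_{\rm SE}$.
We assume that $\HE$ is bounded below with compact resolvent, and that $V_{\rm SE}$ is symmetric and $\HE$-bounded with relative bound smaller than one.
This includes all finite-dimensional models and all linear couplings to finitely many bosonic modes.
Let $\lambda_a$ be an orthonormal basis of traceless Hermitian matrices on S. After regrouping terms,
\begin{equation}
H=1\otimes\HE+V,\qquad V=\sum_a\lambda_a\otimes V_a\,.
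\label{H}
\end{equation}
From now on $\HE$ is the operator in \eqref{H}. By the Kato-Rellich theorem, $\HE$ and $H$ are self-adjoint on domains $\DD$ and $\mathbb C^d\otimes\DD$, and both are bounded below with compact resolvent.

A \emph{protocol} is a piecewise $C^1$ traceless Hermitian drive $A(t)$ on S of finite duration. With $U$ the propagator of $H+A(t)$,
\begin{equation}
\Eex(\rho,H):=\sup_{\rm protocols}\tr[H(\rho-U\rho U^\dag)]
\label{ELE}
\end{equation}
for every state of finite energy.
Reference~\cite{ELE} also admits limits of such propagators. In finite dimension this makes no difference. In infinite dimension it can only raise the value towards GE, so every equality $\Eex=\mathcal E$ below also holds for that definition.

Let $\g$ be the smallest $\sigma$-weakly closed real Lie algebra that contains all operators $ie^{iHt}\lambda_ae^{-iHt}$, and let
\begin{equation}
J:=\{B=B^\dag\ :\ i\lambda_a\otimes B\in\g\ \text{ for all }a\}\,.
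\end{equation}
Both consist of bounded operators, even if $V$ is unbounded. In finite dimension they are found by linear algebra.
The \emph{sectors} are the minimal nonzero projections $z_j$ among those in $J$ that commute with all of $J$.\\

{\it Closed formula.---}
We need a version of \eqref{ergo} for a compact semisimple Lie algebra $\kk$ of operators that is invariant under the free evolution.
There is a unique $H_\kk\in i\kk$ such that $H-H_\kk$ commutes with $\kk$.
Fix an invariant inner product on $i\kk$, and define $\rho_\kk\in i\kk$ by $(\rho_\kk,X)=\tr(\rho X)$ for all $X\in i\kk$.
Let $X^+$ be the unique conjugate of $X$ in a fixed closed Weyl chamber. We set
\begin{equation}
\mathcal E_\kk(\rho,H):=(\rho_\kk,H_\kk)+\big((-\rho_\kk)^+,H_\kk^+\big)\,.
\label{weyl}
\end{equation}
For the full special unitary algebra, $X^+$ is the ordered list of eigenvalues and \eqref{weyl} reduces to \eqref{ergo}.
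The rearrangement behind \eqref{weyl} is classical \cite{Kostant}. A Lie-algebraic reduction of work extraction appears in Ref.~\cite{Sugimoto}, where every element of the algebra is directly available as a control.

{\it Theorem 1.} The sectors commute with $H$ and sum to the identity, and
\begin{equation}
\Eex(\rho,H)=\sum_j\mathcal E_j\,.
\label{main}
\end{equation}
Each sector is of at least one of the following kinds.

(a) It factorizes as $z_j\mathcal H_{\rm E}=K_j\otimes M_j$, with $Jz_j$ the set of all Hermitian operators on $K_j$ and $H=H_j\otimes1+1\otimes h_j$. Here $H_j$ acts on $\mathbb C^d\otimes K_j$ and $h_j$ on $M_j$. Then
\begin{equation}
\mathcal E_j=\mathcal E\big(\tr_{M_j}(z_j\rho z_j),H_j\big)\,.
\end{equation}

(b) The space $Jz_j$ is finite-dimensional. Then $\mathcal E_j=\mathcal E_\kk(\rho,H)$, with $\kk$ generated by the $i\lambda_a\otimes Jz_j$.

(c) S is a qubit and $Jz_j=\mathbb Rz_j\oplus\VV$, where $\VV$ is the norm-closed span of infinitely many Majorana operators. The $V_az_j$ lie in this space, and $\VV$ splits into normal modes of $\HE$. Then
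\begin{equation}
\mathcal E_j=\lim_{n\to\infty}\mathcal E_{\kk_n}(\rho,H^{(n)})\,,
\label{limit}
\end{equation}
where $H^{(n)}$ retains the coupling to the span $\VV_n$ of the first $n$ modes only, and $\kk_n$ is generated by the $i\lambda_a\otimes(\mathbb Rz_j\oplus\VV_n)$.

For $d\ge3$ every sector is of kind (a). If E is finite-dimensional, then $\Eex=\mathcal E_\g$. In all cases the supremum in \eqref{ELE} is unchanged if the drive is restricted to an arbitrarily small amplitude.\\

For $d\geq 3$ the sectors can be read off from $H$. One splits $\mathcal H_{\rm E}$ into minimal subspaces preserved by $H$, and groups those on which $H$ is the same up to a unitary on E and an additive constant. The factor $M_j$ labels these copies, and S has no access to it.

The central step is to control the energy along the approximations.
A resonant drive of amplitude $1/\tau$ and duration $\tau$ has a total variation that stays bounded as $\tau\to\infty$. This bound forces the work to converge together with the state.
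We show that the convergence survives all Lie-algebraic operations and closures needed to reach $\g$.
The same argument gives
\begin{equation}
\Eex(e^{-iHt}\rho e^{iHt},H)=\Eex(\rho,H)\quad\forall t\,,
\label{cons}
\end{equation}
which Ref.~\cite{ELE} proved for bounded $H$.\\

{\it Saturation of the global ergotropy.---}
Write $V_a(t):=e^{i\HE t}V_ae^{-i\HE t}$. The next result answers the question of Ref.~\cite{ELE}.

{\it Theorem 2.} Suppose that $H$ is not a multiple of the identity. Then $\Eex(\rho,H)=\mathcal E(\rho,H)$ for all states of finite energy if and only if none of the following holds.

(R) \emph{Reducibility.} A projection on E other than $0$ and $1$ commutes with $H$.

(P) \emph{Particle-hole symmetry.} S is a qubit, and an antiunitary $\Theta$ on E satisfies $\Theta V_a\Theta^{-1}=V_a$ for all $a$ and $\Theta\HE\Theta^{-1}=c-\HE$ for some real $c$.

(F) \emph{Free-fermion coupling.} S is a qubit, $\dim\mathcal H_{\rm E}\ge3$, the $V_a$ are bounded, and for suitable real $c_a$ all anticommutators $\{V_a(t)-c_a,V_b-c_b\}$ are multiples of the identity.\\

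Condition (P) forces $\HE$ to be bounded, hence E to be finite-dimensional. So if $d\ge3$, or if the coupling is unbounded, ELE saturates GE exactly when E has no nontrivial conserved observable.\\

{\it Bosonic environments.---}
Let $\HE=\sum_k\omega_ka_k^\dag a_k$ describe finitely many modes with distinct positive frequencies. Let the $V_a$ be linear in the modes up to constants, with each mode appearing in some $V_a$.
A projection on E that commutes with $H$ commutes with all $V_a(t)$. Separating frequencies, it commutes with every $a_k$ and $a_k^\dag$, so it is trivial.
The coupling is unbounded, and Theorem 2 gives $\Eex=\mathcal E$ for every state of finite energy.
This covers the Rabi model, its multimode versions, and the JC model
\begin{equation}
H_{\rm JC}=\omega_{\rm S}\sigma^+\sigma^-+\omega_{\rm E}a^\dag a+\frac\Omega2(\sigma^+a+\sigma^-a^\dag)
\end{equation}
at every detuning and every $\Omega\neq0$.

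We can now evaluate inputs for which Ref.~\cite{ELE} had numerical lower bounds. Let the qubit start in its ground state, and let $\Omega\ne0$ be small enough for the lowest energy to be zero.
A coherent field $\ket\alpha$ has $\Eex=\omega_{\rm E}|\alpha|^2$.
A thermal field with $\bar n$ photons and $q=\bar n/(\bar n+1)$ has
\begin{equation}
\Eex=\omega_{\rm E}\bar n-(1-q)\sum_{k\ge0}q^kE_k\,.
\end{equation}
On resonance $E_k\to\omega_{\rm E}\lceil k/2\rceil$ as $\Omega\to0$, so that $\Eex\to\omega_{\rm E}\bar n^2/(2\bar n+1)$. At $\Omega=0$, instead, $\Eex=0$.

Theorem 2 also settles the truncations to $N$ photons, for all $\Omega\ne0$. They saturate GE if $N\ge2$. The case $N=1$ satisfies (P), and is thus an exception to the statement made in Ref.~\cite{ELE}.\\

{\it Spin chains.---}
Consider $M\geq 3$ spins with
\begin{equation*}
H=\gamma\sum_{n=1}^{M-1}\big(\sigma_x^{(n)}\sigma_x^{(n+1)}+\sigma_y^{(n)}\sigma_y^{(n+1)}+\Delta\sigma_z^{(n)}\sigma_z^{(n+1)}\big),
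\end{equation*}
where $\gamma\neq0$ and S is the first spin. For $\Delta\ne0$, ELE equals GE \cite{Burgarth,ELE}.
For $\Delta=0$ condition (F) holds, and Theorem 1 gives the exact value.
Let $\chi_1,\dots,\chi_{2M}$ be the Jordan-Wigner Majorana operators. Form the real antisymmetric matrix of size $2M+1$ with entries $\Gamma_{0\mu}=\tr(\rho\chi_\mu)$ and $\Gamma_{\mu\nu}=i\tr(\rho\chi_\mu\chi_\nu)$ for $\mu\neq\nu$.
Its eigenvalues are $0$ and $\pm im_k$, with $m_1\ge\dots\ge m_M\ge0$. Then
\begin{equation}
\Eex(\rho,H)=\tr(\rho H)+\frac12\sum_{k=1}^M\varepsilon_km_k\,,
\label{XX}
\end{equation}
where the $\varepsilon_k$ are the numbers $|4\gamma\cos\frac{\pi k}{M+1}|$ in decreasing order.
For example, the state $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$ has $\Gamma=0$ and zero mean energy. Its ELE vanishes, whereas its GE is $\frac12\sum_k\varepsilon_k\simeq4|\gamma|M/\pi$.
An arbitrarily small $\Delta$ therefore unlocks an extensive amount of work.\\

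{\it Discussion.---}
We have reduced the optimization over local protocols to a rearrangement of spectra within invariant sectors, and listed all the ways in which ELE can fall short of GE.
In finite dimension the formula combines the known Lie-algebraic structure \cite{Janzing,KOM} with a classical inequality \cite{Kostant}.
For unbounded Hamiltonians two further facts are needed: the work converges along with the protocols, and positivity of the energy restricts the algebras that can occur.

Our protocols rely on recurrences and slow resonant driving, and we give no bound on their duration. The last example shows that no bound can be uniform in the Hamiltonian. Optimal times and environments with continuous spectrum lie outside the present results.

\clearpage
\appendix

\section{Supplemental material}

Unless stated otherwise, a space of operators is called closed if it is $\sigma$-weakly closed, that is, closed in the topology of the functionals $\tr(T\,\cdot)$ with $T$ of trace class.
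We write $\alpha_t(X)=e^{iHt}Xe^{-iHt}$ and $\beta_t(B)=e^{i\HE t}Be^{-i\HE t}$.
If $P_E$ are the eigenprojections of $H$, a bounded $X$ has the Fourier components
\begin{equation}
X_\omega:=\sum_EP_{E+\omega}XP_E=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau e^{-i\omega t}\alpha_t(X)\,dt\,.
\label{fourier}
\end{equation}
The limit is strong, as one checks on eigenvectors, and $[H,X_\omega]=\omega X_\omega$.

\section{Convergence of the extracted work}

Let $\BB$ be the set of bounded $X$ for which the form $\braket{H\phi|X\psi}-\braket{\phi|XH\psi}$ is bounded. Equivalently, $X$ preserves the domain of $H$ and $[H,X]$ is bounded. This is a Banach $*$-algebra with norm $\|X\|_H=\|X\|+\|[H,X]\|$ \cite{BR}.
For a unitary $U\in\BB$ define the bounded operator
\begin{equation}
w(U):=H-U^\dag HU=-U^\dag[H,U]\,.
\end{equation}
The work extracted by $U$ is $\tr[\rho\,w(U)]$.

The propagator $U(t)$ of a protocol preserves the domain of $H$ \cite{Kato}. Differentiating $U(t)^\dag[H+A(t)]U(t)$ gives
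\begin{equation}
w(U)=-\int U(t)^\dag\,dA(t)\,U(t)\,,
\label{work}
\end{equation}
where the integral includes the jumps of $A$ and its switching on and off.
Hence $U\in\BB$, and $\|w(U)\|$ is at most the total variation of $A$ (compare \cite{BCC1}).

Give the unitaries of $\BB$ the topology in which $U$ converges strongly and $w(U)$ converges $\sigma$-weakly. The work is continuous in this topology.
Fix $\eta\in(0,\infty]$, and let $\GG$ be the closure of the set of propagators of protocols with $\|A(t)\|\le\eta$.
Since
\begin{equation*}
w(UU')=w(U')+U'^\dag w(U)U'\,,
\end{equation*}
multiplication is separately continuous. Protocols can be concatenated, so $\GG$ is closed under products.
The work of any element of $\GG$ is approximated arbitrarily well by protocols of amplitude at most $\eta$.\\

{\it Lemma 1.} If $U_n\in\GG$ converge strongly to a unitary $U$ and $\sup_n\|[H,U_n]\|<\infty$, then $U\in\GG$.

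{\it Proof.} The commutator forms converge and are uniformly bounded. So $U\in\BB$ and $[H,U_n]\to[H,U]$ weakly. Then $\braket{U_n\phi|[H,U_n]\psi}$ converges to $\braket{U\phi|[H,U]\psi}$. Thus $w(U_n)\to w(U)$ weakly, and also $\sigma$-weakly because the sequence is bounded. $\square$\\

{\it Lemma 2.} The set $\GG$ contains $e^{iHt}$ for all real $t$. It also contains $\exp[-i(Z_\omega+Z_\omega^\dag)]$ for every real $\omega$ and every traceless operator $Z$ on S.

{\it Proof.} By simultaneous Diophantine approximation of the eigenvalues, there are $t_n\to+\infty$ with $e^{-iHt_n}\to1$ strongly. Lemma 1 applied to $e^{-iH(t_n-t)}$ gives the first claim.

For the second we use resonant averaging, as in \cite{Chambrion}. Take
\begin{equation*}
A(t)=\tau^{-1}(e^{-i\omega t}Z+e^{i\omega t}Z^\dag),\qquad 0\le t\le\tau .
\end{equation*}
For large $\tau$ the amplitude is below $\eta$, and the total variation is at most $2\|Z\|(|\omega|+2/\tau)$.
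Put $\tilde U(s)=e^{iH\tau s}U(\tau s)$ for $s\in[0,1]$. Then $\tilde U(1)\in\GG$, and $\|[H,\tilde U(1)]\|$ is bounded uniformly in $\tau$ by \eqref{work}.

We have $i\tilde U'(s)=Y(\tau s)\tilde U(s)$ with $Y(t)=e^{-i\omega t}\alpha_t(Z)+{\rm h.c.}$
Set $\bar Y=Z_\omega+Z_\omega^\dag$, $G(s)=e^{-is\bar Y}$ and $D(s)=\int_0^s[Y(\tau u)-\bar Y]du$.
Since $(\tilde U^\dag G)'=i\tilde U^\dag D'G$, an integration by parts gives
\begin{align*}
\tilde U(1)^\dag G(1)-1={}&i\tilde U(1)^\dag D(1)G(1)\\
&-i\int_0^1\big[(\tilde U^\dag)'DG+\tilde U^\dag DG'\big]ds\,.
\end{align*}
All factors are uniformly bounded, $G$ does not depend on $\tau$, and $D(s)\to0$ strongly by \eqref{fourier}. So $\tilde U(1)\to G(1)$ strongly, and Lemma 1 applies. $\square$\\

For $\eta=\infty$, ELE is the supremum of the work over $\GG$. Lemma 2 gives $\GG e^{-iHt}=\GG$, which proves Eq.~\eqref{cons}.\\

{\it Lemma 3.} If $X\in\g\cap\BB$, then $e^X\in\GG$.

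{\it Proof.} Let $\LL$ be the set of anti-Hermitian $X\in\BB$ with $e^{tX}\in\GG$ for all real $t$.
The Trotter and commutator product formulas converge in the Banach algebra $\BB$. By Lemma 1, $\LL$ is therefore a real Lie algebra (compare \cite{Keyl} for the strong topology). By Lemma 2 it is invariant under $\alpha_t$.
Lemma 1 and the bound $\|[H,e^{tX}]\|\le|t|\,\|[H,X]\|$ also give
\begin{equation}
X_n\in\LL,\ \ X_n\to X\text{ strongly},\ \ \sup_n\|X_n\|_H<\infty\ \Rightarrow\ X\in\LL .
\label{closure}
\end{equation}

We first show that $\g$ lies in the $\sigma$-weak closure $\bar\LL$.
Suppose that a Hermitian trace-class $T$ annihilates $\LL$. Lemma 2 with $Z=c\lambda_a$, $c\in\mathbb C$, gives $\tr[T(\lambda_a)_\omega]=0$ for all $\omega$.
The function $t\mapsto\tr[T\alpha_t(\lambda_a)]$ is almost periodic and all its Fourier coefficients vanish, so it is zero.
By the Hahn-Banach theorem, $i\alpha_t(\lambda_a)\in\bar\LL$.
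Commutators are separately $\sigma$-weakly continuous, so $\bar\LL$ is a Lie algebra and $\g\subset\bar\LL$.

It remains to pass from $\bar\LL$ back to $\LL$. For $\mu>0$ let
\begin{equation*}
R_\mu X=\mu\int_0^\infty e^{-\mu t}\alpha_t(X)\,dt\,.
\end{equation*}
Then $i[H,R_\mu X]=\mu(R_\mu X-X)$, so $\|R_\mu X\|_H\le(1+2\mu)\|X\|$.
Let $\mathfrak M$ be the real space of bounded anti-Hermitian $X$ such that $R_\mu X\in\LL$ for all $\mu$.
Applying \eqref{closure} to Riemann sums shows that $\LL\subset\mathfrak M$.

If $X_n$ in the unit ball of $\mathfrak M$ converge strongly to $X$, then $R_\mu X_n\to R_\mu X$ strongly with bounded $\|\cdot\|_H$. So $X\in\mathfrak M$ by \eqref{closure}.
The strong topology is metrizable on bounded sets, so this ball is strongly closed. Being convex and bounded, it is $\sigma$-weakly closed.
The Krein-\v Smulian theorem \cite{Conway} states that a subspace of a dual Banach space is weak-$*$ closed if its unit ball is.
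Hence $\mathfrak M$ is closed, and $\g\subset\bar\LL\subset\mathfrak M$.

Finally, for $X\in\g\cap\BB$ we have $R_\mu X\in\LL$ and $\|R_\mu X\|_H\le\|X\|_H$, and $R_\mu X\to X$ strongly as $\mu\to\infty$. By \eqref{closure}, $X\in\LL$. $\square$\\

The unitaries with $U\g U^\dag=\g$ form a strongly closed subgroup $\mathcal N$ of the unitary group. It contains $e^{iHt}$ and the unitaries on S. By the Trotter formula it contains the propagators of all protocols. Equation~\eqref{work} then shows that
\begin{equation}
w(U)\in i\g\quad\text{for every protocol.}
\label{wing}
\end{equation}

\section{Structure of the sectors}

A JW-algebra is a closed real space of Hermitian operators that contains $1$ and is stable under squaring. It is a factor if its only central projections are $0$ and $1$.
It is \emph{reversible} if it contains $B_1\cdots B_n+B_n\cdots B_1$ whenever it contains the $B_i$.
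It is a \emph{spin factor} if it equals $\mathbb R1\oplus\VV$, where $\VV$ is a real Hilbert space of dimension at least two with $v^2=\|v\|^21$ for all $v\in\VV$.
We use four known facts.

(K1) A JW-factor is reversible or is a spin factor \cite{Stormer,HOS}.

(K2) A nonzero normal Jordan homomorphism from a JW-factor into the Hermitian operators on a Hilbert space is injective and has closed range \cite{HOS}.

(K3) A Jordan isomorphism between the spaces of all Hermitian operators on two Hilbert spaces is implemented by a unitary or an antiunitary \cite{Kadison}.

(K4) A closed unital $*$-algebra of operators on a real Hilbert space equals its bicommutant \cite{Li}.

Parts (i) and (ii) of the next lemma adapt finite-dimensional arguments of Refs.~\cite{Janzing,KOM}.\\

{\it Lemma 4.}
(i) If $i1\otimes B_0+i\sum_a\lambda_a\otimes B_a\in\g$, then all $B_a$ lie in $J$ and $i1\otimes B_0\in\g$.
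(ii) $J$ is a JW-algebra, and $1\otimes[B,B']\in\g$ for $B,B'\in J$. If $d\ge3$, then $J+iJ$ is a von Neumann algebra.
(iii) $\beta_t(J)=J$, and each $V_a$ is a pointwise limit on $\DD$ of elements of $J$.
(iv) A projection on E commutes with $H$ if and only if it commutes with $\HE$ and $J$.

{\it Proof.} (i) The maps $[i\lambda_a,\cdot]$ preserve $\g$, annihilate the identity, and act irreducibly on the complex traceless matrices. By Burnside's theorem, real polynomials without constant term in these maps give every linear map of the traceless Hermitian matrices. This isolates each term.

(ii) With Pauli matrices acting on two levels of S,
\begin{align*}
[i\sigma_x\otimes B,i\sigma_y\otimes B]&=-2i\sigma_z\otimes B^2,\\
[i\sigma_z\otimes B,i\sigma_z\otimes B']&=-\sigma_z^2\otimes[B,B'].
\end{align*}
By (i), $B^2\in J$ and $1\otimes[B,B']\in\g$. For $d\ge3$ the matrix $\sigma_z^2$ has a nonzero traceless part, so $i[B,B']\in J$ as well.

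(iii) Averaging $WHW^\dag$ over the $d^2$ clock-and-shift unitaries $W$ of S gives $1\otimes\HE$, and all these operators are self-adjoint on the same domain. By the product formula \cite{Chernoff}, $e^{i\HE t}$ is a strong limit of products of free evolutions and unitaries on S. It thus lies in $\mathcal N$, and $\beta_t(J)=J$.

By (i), the $\lambda_b$-component of $[\alpha_t(\lambda_c)-\lambda_c]/t$ lies in $J$. As $t\to0$ it converges on $\DD$ to $\sum_a\tr(\lambda_a\,i[\lambda_c,\lambda_b])V_a$. The matrices $i[\lambda_c,\lambda_b]$ span all traceless Hermitian matrices, so linear combinations give each $V_a$.

(iv) A projection on E that commutes with $H$ commutes with $\g$, hence with $J$. It commutes with $\HE$ by the product formula above. The converse follows from (iii). $\square$\\

Call a closed subspace of $\mathcal H_{\rm E}$ \emph{reducing} if its projection commutes with $H$. A \emph{block} is a minimal nonzero reducing subspace.\\

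{\it Lemma 5.} $\mathcal H_{\rm E}$ is an orthogonal sum of blocks, and $J$ acts irreducibly on each block. The sectors sum to $1$, and each is a sum of blocks.

{\it Proof.} Take a nonzero reducing subspace and an eigenspace $F$ of $\HE$ that meets it. Among its reducing subspaces $K$, choose one with $\dim(K\cap F)$ positive and minimal. Replace $K$ by the smallest reducing subspace containing $K\cap F$.
Any splitting of $K$ into reducing subspaces splits $K\cap F$. One summand then contains all of $K\cap F$ and equals $K$.
So $K$ is a block, and Zorn's lemma gives the decomposition.

Let $C$ commute with $J$ on a block $K$. Since $J$ is $\beta$-invariant, the Fourier components $C_\omega$ with respect to $\HE$ also commute with $J$.
The operator $C_\omega^\dag C_\omega$ commutes with $J$ and $\HE$, so it is a scalar by minimality.
For $\omega<0$ it annihilates the lowest eigenvector in $K$, so $C_\omega=0$. The same argument for $C^\dag$ removes $\omega>0$.
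Hence $C=C_0$, which is a scalar.

A central projection of $J$ is therefore $0$ or $1$ on each block. The infimum of those equal to $1$ on a given block is a minimal central projection. This proves the last claim. $\square$\\

{\it Lemma 6.} Let $K,K'$ be blocks, possibly equal.
(i) A unitary or antiunitary $W:K\to K'$ that intertwines $J$ also intertwines the $V_a$. If $W$ is unitary, then $W\HE W^{-1}=\HE-c$ for some real $c$. If it is antiunitary, then $W\HE W^{-1}=c-\HE$ and both blocks are finite-dimensional.
(ii) If $J|_K$ is reversible and commutes with no antiunitary, it contains all Hermitian operators on $K$.

{\it Proof.} (i) The groups $We^{i\HE t}W^{-1}$ and $e^{i\HE t}$ induce the same automorphisms of $J|_{K'}$. By irreducibility they differ by a phase $e^{-ict}$, which gives the two relations.
In the antiunitary case $\HE$ is bounded on both sides, and compactness of its resolvent forces finite dimension.
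The claim on $V_a$ follows from Lemma 4(iii).

(ii) The algebra $J|_K$ is closed by (K2). Let $R$ be the closed real algebra it generates. By reversibility, the Hermitian part of $R$ is $J|_K$.
Regard $K$ as a real Hilbert space. A real-linear operator commuting with $R$ splits into a linear and an antilinear part, both commuting with $R$.
The linear part is a scalar. If the antilinear part $C$ were nonzero, $C^\dag C$ and $CC^\dag$ would be positive scalars, and $C$ a multiple of an antiunitary.
So the real commutant of $R$ is $\mathbb C$. By (K4), $R$ contains all complex-linear operators. $\square$\\

{\it Lemma 7.}
(i) If $z$ is a sector and $Jz$ is finite-dimensional or a spin factor, then $V_az\in Jz$.
(ii) Let $\VV$ be a $\beta$-invariant, norm-closed real space of Hermitian operators on a reducing subspace, with $v^2=\|v\|^21$. Then $\VV$ is an orthogonal sum of finite-dimensional $\beta$-invariant subspaces, and its $\beta$-fixed subspace is finite-dimensional.

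{\it Proof.} (i) It suffices to find finitely many $\psi_i\in z\DD$ such that $\sum_i\|B\psi_i\|^2\ge{\rm const}\,\|B\|^2$ on $Jz$. The sequence of Lemma 4(iii) then converges in norm on the sector.
In finite dimension such vectors exist because $\DD$ is dense.

In a spin factor write $B=c+v$. For a unit vector $\psi$ we have $\braket{\psi|v\psi}=(u_\psi,v)$ with $u_\psi\in\VV$ and $\|u_\psi\|\le1$.
A nonzero $v$ is not a scalar, so we can choose $\psi_1,\psi_2\in z\DD$ with $u_{\psi_1}\ne u_{\psi_2}$. Then $\kappa:=\|u_{\psi_1}+u_{\psi_2}\|/2<1$, and
\begin{equation*}
\tfrac12\big(\|B\psi_1\|^2+\|B\psi_2\|^2\big)\ge(1-\kappa)(c^2+\|v\|^2)\,.
\end{equation*}

(ii) Let $\psi$ be a unit eigenvector of $\HE$ in the subspace, with eigenvalue $E$. The isometry $v\mapsto v\psi$ turns $\beta_t$ into $e^{it(\HE-E)}$. So $\beta$ is an orthogonal group on $\VV$ whose generator has compact resolvent. $\square$

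\section{Proof of Theorem 1}

\subsection{Classification of the sectors}

Let $z$ be a sector, so that $Jz$ is a factor. By (K2), its restriction to each of its blocks $K_m$ is an isomorphism onto an irreducible JW-factor.

If $d\ge3$, this restriction contains all Hermitian operators by Lemma 4(ii). The induced maps between blocks are $*$-isomorphisms, and are thus implemented by unitaries.

If $d=2$ and $Jz$ is finite-dimensional, we are in case (b).
If it is an infinite-dimensional spin factor, we are in case (c) by Lemma 7. Here $\VV$ is $\beta$-invariant, since its nonzero elements are the non-scalar elements of $Jz$ with scalar square.
Otherwise all $K_m$ are infinite-dimensional and $J|_{K_m}$ is reversible by (K1). By Lemma 6 it contains all Hermitian operators. The maps between blocks are implemented by unitaries, by (K3) and Lemma 6(i).

Whenever these unitaries exist, they identify $z\mathcal H_{\rm E}$ with $K\otimes M$. By Lemma 6(i), $H$ differs from one block to another only by a constant. This is case (a).
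Conversely, a unitary between two blocks that intertwines $H$ up to a constant intertwines $\g$ and $J$, so the blocks belong to the same sector. This justifies the description given for $d\ge3$.

\subsection{Work extracted from one sector}

The operator $w(U)$ of a protocol commutes with the $z_j$, so the work is $\sum_j\tr[z_j\rho z_j\,w(U)]$.
For each $j$ we prove two statements. First, no protocol makes the $j$th term exceed $\mathcal E_j$. Second, $\mathcal E_j$ is approached by elements of $\GG$ that act as the identity outside the sector.
Multiplying such elements for finitely many sectors then proves Eq.~\eqref{main}, for every amplitude bound $\eta$.\\

{\it Case (a).}
A protocol acts on the sector as $U_j\otimes e^{-ih_jt_f}$, where $t_f$ is its duration. It therefore extracts at most $\mathcal E(\rho_j,H_j)$, with $\rho_j=\tr_{M_j}(z_j\rho z_j)$.

Conversely, shift $H_j$ to be nonnegative and let $\Pi_n$ project on its first $n$ eigenvectors. Let $X$ be traceless, anti-Hermitian and supported on $\Pi_n$.
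Its $\lambda_a$-components belong to $iJz_j$. Its identity component is traceless and of finite rank, hence a real combination of commutators of Hermitian operators.
By Lemma 4(ii), $X\otimes1\in\g$. Clearly $X\otimes1\in\BB$, so $e^{X\otimes1}\in\GG$ by Lemma 3.

We can thus apply any special unitary on the first $n$ levels. Let $r_k^{(n)}$ and $r_k$ be the decreasing eigenvalues of $\Pi_n\rho_j\Pi_n$ and $\rho_j$. The final energy can be made equal to
\begin{equation*}
\sum_{k\le n}E_kr_k^{(n)}+\tr[\rho_jH_j(1-\Pi_n)]\,.
\end{equation*}
By the min-max principle, $r_k^{(n)}\le r_k$. The last term tends to zero because the energy is finite. So the work approaches $\mathcal E(\rho_j,H_j)$.\\

{\it Case (b).}
The associative algebra generated by $Jz_j$ is finite-dimensional, because products can be reordered using anticommutators. Hence $\kk$ is finite-dimensional.
It is compact, since its adjoint group preserves the operator norm. It equals its commutator algebra, since each generator $i\lambda_a\otimes B$ is a combination of the $[i\lambda_b\otimes z_j,i\lambda_c\otimes B]$. So $\kk$ is semisimple.

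The algebra $\kk$ is normalized by $e^{i\HE t}$, and it contains $iVz_j$ by Lemma 7(i). By the Trotter formula it is $\alpha$-invariant.
A continuous one-parameter group on a finite-dimensional space is differentiable. Thus $\kk\subset\BB$ and $i[H,\cdot]$ is a derivation of $\kk$. Derivations of a semisimple algebra are inner, which defines $H_\kk$.

In the interaction picture a protocol is generated on the sector by $\alpha_t(A(t))z_j\in i\kk$. Its propagator there is $e^{-iHt_f}k$, with $k$ in the compact group $\exp\kk$. Conversely, $\exp\kk\subset\GG$ by Lemma 3.
In both cases the work is
\begin{equation*}
\tr[\rho(H_\kk-k^\dag H_\kk k)]=(\rho_\kk,H_\kk)+(-\rho_\kk,k^\dag H_\kk k)\,.
\end{equation*}
It remains to use the identity
\begin{equation*}
\max_k\,(X,k^\dag Yk)=(X^+,Y^+)\,,
\end{equation*}
valid for $X,Y\in i\kk$ \cite{Kostant}. Indeed, at a maximum the two arguments commute and can be conjugated into one Cartan subalgebra. There the inner product is largest when they lie in the same chamber. This gives Eq.~\eqref{weyl}.

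If E is finite-dimensional, the same proof applies directly to $\g$. It is $\alpha$-invariant, and it is semisimple because it is compact and generated by copies of $\mathfrak{su}(d)$.\\

{\it Case (c).}
Let $\VV_n$ be the sum of the first $n$ subspaces in Lemma 7(ii). Define $H^{(n)}$ by projecting each $V_az_j$ on $\mathbb Rz_j\oplus\VV_n$. Then $\delta_n:=\|H-H^{(n)}\|\to0$.
The space $\mathbb Rz_j\oplus\VV_n$ is finite-dimensional, $\beta$-invariant and stable under squaring. So the computation of case (b) applies to $H^{(n)}$ and $\kk_n$.
Let $s_j$ be the supremum over protocols of $\tr[z_j\rho z_j\,w(U)]$.

We have $\kk_n\subset\g\cap\BB$, so $\exp\kk_n\subset\GG$. The work of a fixed unitary changes by at most $2\delta_n$ when $H^{(n)}$ is replaced by $H$. Hence elements of $\exp\kk_n$ reach $\mathcal E_{\kk_n}(\rho,H^{(n)})-2\delta_n$, and
\begin{equation*}
s_j\ge\limsup_n\mathcal E_{\kk_n}(\rho,H^{(n)})\,.
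\end{equation*}
Now fix a protocol and run it with $H^{(n)}$. The propagators at time $t$ differ from those for $H$ by at most $t\delta_n$ in norm. By \eqref{work} the work converges, so
\begin{equation*}
s_j\le\liminf_n\mathcal E_{\kk_n}(\rho,H^{(n)})\,.
\end{equation*}
The limit \eqref{limit} therefore exists and has both required properties. $\square$

\section{Proof of Theorem 2}

\subsection{Sufficiency}

If (R) fails, $\mathcal H_{\rm E}$ is a single block and $J$ is irreducible. By case (a) of Theorem 1, it is enough to show that $J$ contains all Hermitian operators.
For $d\ge3$ this follows from Lemma 4(ii).

Let $d=2$. Since (P) fails, no antiunitary commutes with $J$, by Lemma 6(i). If $J$ is reversible, Lemma 6(ii) concludes the proof.
Otherwise $J$ is a spin factor by (K1). Lemma 7(i) gives $V_a=c_a+v_a$ with $v_a\in\VV$, so the anticommutators in (F) are scalars.
As (F) fails, $\dim\mathcal H_{\rm E}=2$. Then $J$ consists either of all Hermitian matrices or, in some basis, of the real symmetric ones. The second option commutes with complex conjugation and is excluded.

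\subsection{Necessity}

{\it Lemma 8.} Suppose that $H$ is not a scalar. Let $T\ne0$ be Hermitian, traceless and of finite rank, with range in the domain of $H$, and let $\tr(TX)=0$ for all $X\in\g$. Then $\Eex<\mathcal E$ for some state of finite energy.

{\it Proof.} Choose an $n$-dimensional subspace of the domain that contains the range of $T$, with $n$ so large that $E_n>E_1$. Let $\rho_0$ be its normalized projector.
For small $\epsilon>0$, $\rho_\pm=\rho_0\pm\epsilon T$ are states. By \eqref{wing}, all three states have the same ELE.
Let $t_1\ge\dots\ge t_n$ be the eigenvalues of $T$ on the subspace. Equation~\eqref{ergo} gives
\begin{align*}
&\mathcal E(\rho_+,H)+\mathcal E(\rho_-,H)-2\mathcal E(\rho_0,H)\\
&\quad=\epsilon\sum_{k\le n/2}(t_k-t_{n+1-k})(E_{n+1-k}-E_k)>0\,.
\end{align*}
So one of $\rho_\pm$ has GE larger than $\mathcal E(\rho_0,H)$, which bounds the common ELE from above. $\square$\\

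We now construct such a $T$ under each condition.

(R) Take eigenvectors $\psi,\phi$ of $H$ in the range and in the kernel of the projection. Then $T=\ket\psi\!\bra\phi+\ket\phi\!\bra\psi$ annihilates $\g$.

(P) The space is finite-dimensional. Let $\Theta_{\rm S}$ be the antiunitary spin flip, which reverses all Pauli matrices. Then $\Theta_{\rm S}\otimes\Theta$ maps $H$ to $c-H$, and it commutes with every $i\alpha_t(\lambda_a)$.
Every element of $i\g$ thus has a spectrum symmetric about zero. Since the dimension is at least four, $i\g$ is a proper subspace of the traceless Hermitian matrices. Take $T$ orthogonal to it.

(F) Let $\VV$ be the norm-closed real span of the $V_a(t)-c_a$, so that $v^2=\|v\|^21$ on $\VV$. The space $J_0=\mathbb R1+\VV$ is stable under anticommutators.
The identities
\begin{align*}
[\sigma_a\otimes B,\sigma_b\otimes B']={}&\delta_{ab}\,1\otimes[B,B']\\
&+i\textstyle\sum_c\epsilon_{abc}\,\sigma_c\otimes\{B,B'\},\\
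[[B,B'],B'']={}&\{B,\{B',B''\}\}-\{B',\{B,B''\}\}
\end{align*}
show that the $i\sigma_a\otimes J_0$ and $1\otimes[J_0,J_0]$ span a Lie algebra.
Its closure is normalized by $e^{i\HE t}$ and contains $iV$. It is therefore $\alpha$-invariant and contains $\g$.
So we may take $T=\sigma_z\otimes T_{\rm E}$, for any nonzero Hermitian $T_{\rm E}$ of finite rank, with range in $\DD$, that annihilates $J_0$.

If $3\le\dim\mathcal H_{\rm E}<\infty$, such a $T_{\rm E}$ exists because every element of $J_0$ has at most two distinct eigenvalues.
In infinite dimension take $T_{\rm E}$ diagonal in an eigenbasis of $\HE$. It annihilates all $\beta_t(v)-v$, and these span a dense subspace of the orthogonal complement of the fixed subspace of $\VV$.
By Lemma 7(ii), only finitely many linear conditions remain on the diagonal entries. They have a nonzero solution of finite support. $\square$

\section{Details of the examples}

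\subsection{Truncated Jaynes-Cummings model}

Here $\HE$ is nondegenerate and $V_x\propto a+a^\dag$ connects consecutive levels, so (R) fails.
For $N\ge2$, $V_x$ has $N+1\ge3$ distinct eigenvalues, so (F) fails.
An antiunitary as in (P) would map $\ket n$ to a multiple of $\ket{N-n}$. This requires $|\braket{0|a|1}|=|\braket{N-1|a|N}|$, that is, $N=1$.
For $N=1$, complex conjugation followed by the exchange of $\ket0$ and $\ket1$ satisfies (P).

\subsection{Spin chain at $\Delta=0$}

The Hamiltonian is quadratic in the $\chi_\mu$, with single-particle energies $4\gamma\cos\frac{\pi k}{M+1}$.
The controls are $\chi_1$, $\chi_2$ and $-i\chi_1\chi_2$.
The hopping matrix is tridiagonal with nonzero off-diagonal entries, so the $\alpha_t(\chi_1)$ and $\alpha_t(\chi_2)$ span all $\chi_\mu$.
Hence $\g$ is spanned by the $i\chi_\mu$ and the $\chi_\mu\chi_\nu$ with $\mu\ne\nu$. This is $\mathfrak{so}(2M+1)$, in agreement with Ref.~\cite{KOM}, and $H_\g=H$.

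The element $\rho_\g$ is represented by $\Gamma$, on which the group acts by conjugation with $SO(2M+1)$.
In normal-mode Majorana operators, $H=\frac12\sum_k\varepsilon_k\,i\chi'_{2k-1}\chi'_{2k}$.
The Weyl group consists of all signed permutations of the $m_k$. The lowest reachable energy is therefore $-\frac12\sum_k\varepsilon_km_k$, which is Eq.~\eqref{XX}.

Finally, every linear or bilinear term in the $\chi_\mu$ either flips one or two spins or is proportional to a single $\sigma_z^{(n)}$. For $M\ge3$ all of them have zero mean in $(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$, so $\Gamma=0$ for that state.

\end{document}
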